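\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Slow growth from radius $n$ to radius $3n/2$ implies small tripling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite symmetric set in a group, with $1\in S$. We prove that $|S^{2n}|\le K|S^n|$ implies $|S^{3n}|\le K^{89}|S^n|$ for every $n\ge2$. The previous bound, due to Tessera and Tointon, was doubly exponential and required $n\ge2K^2$. Those authors conjectured that, for every $\eps>0$, an inequality $|S^{\lceil(1+\eps)n\rceil}|\le K|S^n|$ at a large radius $n$ forces bounded tripling. We show that this is true for $\eps\ge1/2$, with polynomial bounds when $\eps>1/2$, and false for every $\eps<1/2$, even in finite solvable groups. The positive results extend to locally compact groups and vertex-transitive graphs.
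\end{abstract}

\maketitle

\section{Introduction}

In an abelian group, a bound $|A+A|\le K|A|$ controls every iterated sumset of $A$ up to a power of $K$; this is the content of the Pl\"unnecke--Ruzsa inequalities (see \cite{petridis,tv}). In a general group the correct hypothesis is \emph{small tripling}, $|A^3|\le K|A|$, since the union of a finite subgroup and one further element can have a small square and a very large cube \cite{tao}. One expects to need less when $A$ is a ball in a Cayley graph. Breuillard and Tointon \cite[Lemma 2.10]{bt} showed that a ball $S^n$ has bounded tripling as soon as $|S^{2n+1}|\le K|S^n|$, and Tessera and Tointon replaced $2n+1$ by $2n$ at large radii.

\begin{theorem}[Tessera--Tointon {\cite[Theorems 1.2 and 1.4]{tt}}]\label{thm:tt}
Let $K\ge1$, and let $S$ be a precompact symmetric open neighbourhood of the identity in a locally compact group with Haar measure $\mu$. If $n\ge8K^4$ and $\mu(S^{2n})\le K\mu(S^n)$ then $\mu(S^{3n})\le\exp(\exp(O(K^4)))\mu(S^n)$. For discrete groups one may replace $8K^4$ by $2K^2$ and $O(K^4)$ by $O(K^2)$.
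\end{theorem}

All Haar measures in this paper are left invariant, and we never assume unimodularity. Tessera and Tointon also proposed the following, crediting Breuillard with earlier questions of the same kind.

\begin{conjecture}[{\cite[Conjecture 1.5]{tt}}]\label{conj}
Let $K\ge1$ and $\eps>0$, and let $S$ and $\mu$ be as in Theorem \ref{thm:tt}. If $n$ is large enough in terms of $K$ and $\eps$, and $\mu(S^{\lceil(1+\eps)n\rceil})\le K\mu(S^n)$, then $\mu(S^{3n})\ll_{K,\eps}\mu(S^n)$.
\end{conjecture}

They left open even the case of the hypothesis $\mu(S^{2n-1})\le K\mu(S^n)$. Blachar \cite{blachar} has recently proved an analogue for the entropy of random walks that is valid for every $\eps>0$, using the concavity of entropy, and he records the problem for volume as open.

In this paper we make the bound in Theorem \ref{thm:tt} polynomial, remove the need for $n$ to be large, and show that Conjecture \ref{conj} holds if and only if $\eps\ge1/2$. We begin with doubling.

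\begin{theorem}\label{thm:doubling}
Let $K\ge1$, and let $S$ be a precompact symmetric open neighbourhood of the identity in a locally compact group with Haar measure $\mu$. If $\mu(S^{2n})\le K\mu(S^n)$ for some integer $n\ge2$ then
\[
\mu(S^{3n})\le K^{89}\mu(S^n).
\]
\end{theorem}

The example of a subgroup and a point shows that $n=1$ must be excluded. By \cite[Proposition 6.1]{ttTrof}, if a precompact symmetric open set $A$ satisfies $\mu(A^3)\le K\mu(A)$ then $A^2$ is a $K^3$-approximate group, meaning that $A^4$ is covered by at most $K^3$ left translates of $A^2$. In Theorem \ref{thm:doubling}, therefore, $S^{2n}$ is a $K^{267}$-approximate group.

A polynomial bound persists when $2n$ is replaced by any radius greater than $\lceil3n/2\rceil$.

\begin{theorem}\label{thm:poly}
Let $K$, $S$ and $\mu$ be as in Theorem \ref{thm:doubling}. If $\mu(S^{\lceil3n/2\rceil+j})\le K\mu(S^n)$ for some integers $1\le j\le n$ then
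\[
\mu(S^{3n})\le K^{1000n/j}\mu(S^n).
\]
\end{theorem}

For $\frac12<\eps\le1$ and $n\ge1/(\eps-\frac12)$, this gives Conjecture \ref{conj} with implied constant $K^{2000/(\eps-1/2)}$. It also shows that $\mu(S^{2n-1})\le K\mu(S^n)$ implies $\mu(S^{3n})\le K^{5000}\mu(S^n)$ for every $n\ge4$. Theorem \ref{thm:poly} is sharp for every $n$, in two senses: it fails for $j=0$, and its exponent cannot be reduced below $n/2j$. Both facts follow by letting $p\to\infty$ in the next statement.

\begin{prop}\label{prop:sharp}
For each $n\in\N$ there is a constant $C_n$ with the following property. For every integer $p\ge2$ there is a finite group with a symmetric generating set $S\ni1$ such that
\[
|S^{\lceil3n/2\rceil+j}|\le C_np^j|S^n|\quad(0\le j\le n)\qquad\text{and}\qquad|S^{3n}|\ge\tfrac14p^{n/2}|S^n|.
\]
\end{prop}

When $n$ is large in terms of $K$, as it is in the conjecture, we can reach the value $\eps=1/2$ and go slightly below it, at the cost of an exponential bound.

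\begin{theorem}\label{thm:endpoint}
Let $K$, $S$ and $\mu$ be as in Theorem \ref{thm:doubling}, and let $\eps\ge\frac12-\frac1{64K^4}$. If $\mu(S^{\lceil(1+\eps)n\rceil})\le K\mu(S^n)$ for some integer $n\ge2^{24}K^8$ then $\mu(S^{3n})\le\exp(O(K^9))\mu(S^n)$.
\end{theorem}

For each fixed $\eps<1/2$, however, the conjecture is false.

\begin{theorem}\label{thm:counter}
Let $0<\eps<\frac12$ and $K>\bigl(\frac{1+\eps}{1-2\eps}\bigr)^2$. For every $n$ that is large enough in terms of $K$ and $\eps$, and every $R\ge1$, there is a finite solvable group with a symmetric generating set $S\ni1$ such that
\[
|S^{\lceil(1+\eps)n\rceil}|\le K|S^n|\qquad\text{and}\qquad|S^{2n}|\ge R|S^n|.
\]
If $\eps<\frac14$ and $K>\bigl(\frac{1+\eps}{1-4\eps}\bigr)^2$ then the same holds with a finite generating set $S$ of a solvable group of exponential growth.
\end{theorem}

Thus, for a given $K$, the conclusion of Conjecture \ref{conj} holds when $\eps\ge\frac12-\frac1{64K^4}$ and fails when $0<\eps<\frac12-\frac3{4\sqrt K+2}$.

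The positive results pass to graphs in the same way as in \cite{tt}. Let $\beta(r)$ be the number of vertices in a ball of radius $r$ in a connected, locally finite vertex-transitive graph. The automorphisms moving a given vertex a distance at most $1$ form a compact open symmetric set $S$ in the automorphism group, and $\mu(S^r)=\beta(r)$ for all $r\in\N$ once $\mu$ is suitably normalised \cite[Lemma 4.8]{ttTrof}.

\begin{corollary}
Theorems \ref{thm:doubling}, \ref{thm:poly} and \ref{thm:endpoint} hold for every connected, locally finite vertex-transitive graph, with $\beta(r)$ in place of $\mu(S^r)$. In particular, if $n\ge2$ and $\beta(2n)\le K\beta(n)$ then $\beta(3n)\le K^{89}\beta(n)$.
\end{corollary}

It follows that a bound on the growth from radius $n$ to radius $\lceil3n/2\rceil$ can replace bounded tripling in structure theorems for large balls, such as \cite[Theorem 1.1]{bt} and \cite[Theorem 2.3]{ttTrof}. For instance, by the first of these, a finitely generated group with $|S^{\lceil3n/2\rceil}|\le K|S^n|$ at a single large enough radius has polynomial growth. The last part of Theorem \ref{thm:counter} shows that $3/2$ cannot be replaced here by any constant less than $5/4$.

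We have not tried to optimise the exponent $89$; free groups show that it cannot be less than $2$. Two further points remain open.

\begin{question}
Can the bound in Theorem \ref{thm:endpoint} be made polynomial in $K$ when $\eps=\frac12$? For $\frac14\le\eps<\frac12$, does $|S^{\lceil(1+\eps)n\rceil}|\le K|S^n|$ at a single large enough radius force a finitely generated group to have polynomial growth?
\end{question}

\section{Approximating balls by sets of small doubling}\label{sec:core}

In this section and the next, $G$ is a locally compact group with Haar measure $\mu$, and $S$ is a precompact symmetric open neighbourhood of the identity. We may assume that $S$ generates $G$, so that $G$ is $\sigma$-compact and Fubini's theorem applies.

Given $r,m\in\N$ and $L\ge1$, define an \emph{$(r,m,L)$-core} to be an open set $Y$ such that
\[
1\in Y\subseteq S^r,\qquad\mu(Y^{-1}Y)\le L\mu(Y),\qquad\mu(S^{r+m})\le L\mu(Y).
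\]
If $\mu(S^{2n})\le K\mu(S^n)$ then $S^n$ is itself an $(n,n,K)$-core. Under our weaker hypotheses we will find a core using the following proposition.

\begin{prop}\label{prop:core}
Let $r,m\in\N$ and $K\ge1$. Suppose that $\mu(S^{r+m})\le K\mu(S^r)$, and that
\begin{equation}\label{eq:overlap}
\mu(S^{r+m}\cap xS^{r+m})\ge\tfrac12\mu(S^r)\qquad\text{for all }x\in S^r.
\end{equation}
Then there exists an $(r,m,2^{20}K^8)$-core.
\end{prop}

This is a form of the Balog--Szemer\'edi--Gowers theorem, and the proof is the usual dependent random choice, which goes back to Gowers \cite{gowers}. We give it in full because the non-commutative version in \cite{tao} assumes a bi-invariant measure.

We first fix some notation. For a precompact open set $E$, write $\phi_E(x)=\mu(E\cap xE)$. Then $\mu(xE\cap yE)=\phi_E(x^{-1}y)$ and $\phi_E(x^{-1})=\phi_E(x)$. The function $x\mapsto\mu(F\cap xE)$ is continuous whenever $F$ has finite measure, by the continuity of the left regular representation. The convolution $f*g(x)=\int f(y)g(y^{-1}x)\,d\mu(y)$ satisfies $\int f*g=\int f\int g$. If $E$ is symmetric then $\phi_E=1_E*1_E$, and so
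\begin{equation}\label{eq:integral}
\int_G\phi_E\,d\mu=\mu(E)^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Write $A=S^r$ and $B=S^{r+m}$, and normalise so that $\mu(A)=1$. Let $P=\{x:\phi_B(x)>1/128K\}$. This set is symmetric, open and precompact, and $\mu(P)\le2^7K^3$ by \eqref{eq:integral}.

For $z\in B$ put $A_z=A\cap zB=\{x\in A:z\in xB\}$, and let $b(z)$ be the measure of the set of pairs $(x,y)\in A_z\times A_z$ with $x^{-1}y\notin P$. By \eqref{eq:overlap} we have $\int_B\mu(A_z)\,d\mu(z)=\int_A\phi_B\,d\mu\ge\frac12$, so Cauchy--Schwarz gives $\int_B\mu(A_z)^2\,d\mu(z)\ge1/4K$. A pair $(x,y)$ lies in $A_z\times A_z$ only if $z\in xB\cap yB$, so $\int_Bb\,d\mu\le1/128K$. Hence
\[
\int_B\bigl(\mu(A_z)^2-16b(z)\bigr)\,d\mu(z)\ge\frac1{8K},
\]
and we may fix $z$ at which the integrand is at least $1/8K^2$. In particular $\mu(A_z)\ge1/3K$ and $b(z)\le\mu(A_z)^2/16$.

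Let $Y_0$ be the open set of those $x\in A_z$ with $\mu(A_z\cap xP)>\frac34\mu(A_z)$. The bound on $b(z)$ gives $\mu(A_z\setminus Y_0)\le\frac14\mu(A_z)$, so $\mu(Y_0)\ge1/4K$. For $x,y\in Y_0$ we have
\[
\phi_P(x^{-1}y)=\mu(xP\cap yP)\ge\tfrac12\mu(A_z)\ge1/6K,
\]
and so \eqref{eq:integral} gives $\mu(Y_0^{-1}Y_0)\le6K\mu(P)^2\le2^{17}K^7$.

Take $Y=Y_0\cup S$. Then $Y^{-1}Y\subseteq Y_0^{-1}Y_0\cup B$, so both $Y^{-1}Y$ and $B$ have measure at most $2^{18}K^7\le2^{20}K^8\mu(Y)$.
\end{proof}

A core gives rise to a symmetric set whose powers are all under control. The argument is Tao's \cite[Proposition 4.5]{tao}; see also \cite[Proposition 2.4]{tt}.

\begin{lemma}\label{lem:V}
Let $Y$ be an $(r,m,L)$-core, and set
\begin{equation}\label{eq:V}
V=\{v\in G:\phi_Y(v)>\mu(Y)/2L^2\}.
\end{equation}
Then $V$ is a precompact symmetric open neighbourhood of the identity, and for all $k\in\N$ we have
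\[
\mu(V^k)\le\mu(V^kY)\le2^kL^{3k+1}\mu(Y).
\]
\end{lemma}

\begin{proof}
The first assertion follows from the properties of $\phi_Y$ and the inclusion $V\subseteq YY^{-1}$. Normalise so that $\mu(Y)=1$, let $Q=Y^{-1}Y$, and let
\[
f(x)=\int_{G^k}1_Q(z_1)1_Q(z_1^{-1}z_2)\cdots1_Q(z_k^{-1}x)\,d\mu(z_1)\cdots d\mu(z_k)
\]
be the convolution of $k+1$ copies of $1_Q$, so that $\int f\le L^{k+1}$. Suppose $x=v_1\cdots v_ky$ with $v_i\in V$ and $y\in Y$, and substitute $z_i=v_1\cdots v_{i-1}c_i$. The arguments of $1_Q$ become
\[
c_1,\qquad(v_i^{-1}c_i)^{-1}c_{i+1}\quad(1\le i<k),\qquad(v_k^{-1}c_k)^{-1}y,
\]
all of which lie in $Q$ if $c_i\in Y\cap v_iY$ for each $i$. Thus $f\ge(2L^2)^{-k}$ on $V^kY$, and the bound follows by integrating.
\end{proof}

\section{Slow growth implies small tripling}

The idea behind Theorems \ref{thm:doubling} and \ref{thm:poly} is easiest to see when the core $Y\subseteq S^n$ is a finite subgroup. Let $h=\lceil n/2\rceil$ and $g\in S^j$. Both $S^hY$ and $S^hgY$ lie in a ball not much larger than $Y$, so $S^h$ meets few left cosets of $Y$ and few left cosets of $gYg^{-1}$. It therefore meets few left cosets of their intersection. Since $Y\subseteq S^h(S^h)^{-1}$, this intersection must be nearly as large as $Y$. In other words, $g$ nearly normalises $Y$, and this is enough to control the growth of all larger balls.

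We start with the covering statements that this requires. Given a symmetric set $W$ containing the identity, call a set $X$ \emph{$W$-separated} if $x^{-1}y\notin W$ for all distinct $x,y\in X$. A maximal $W$-separated subset $X$ of a set $E$ satisfies $E\subseteq XW$.

\begin{lemma}\label{lem:separated}
Let $Y$ be an $(r,m,L)$-core, and define $V$ by \eqref{eq:V}.
\begin{enumerate}
\item[(i)] Every $V$-separated subset of $S^m$ has size at most $2L$.
\item[(ii)] If $h,j\in\N$ satisfy $h+j\le m$, and $g\in S^j$, then every $(V\cap gVg^{-1})$-separated subset of $S^h$ has size at most $2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a space of measure at most $M$ contains $N$ sets of measure $1$ whose pairwise intersections have measure at most $1/2M$. Applying Cauchy--Schwarz to the sum of their indicator functions gives $N^2\le M(N+N^2/2M)$, and so $N\le2M$.

Normalise so that $\mu(Y)=1$. For (i), apply this observation with $M=L$ to the sets $xY\subseteq S^{r+m}$. For (ii), apply it with $M=L^2$ to the sets $xY\times xgY\subseteq S^{r+m}\times S^{r+m}$. The sets corresponding to $x$ and $y$ meet in measure $\phi_Y(v)\phi_Y(g^{-1}vg)$, where $v=x^{-1}y$. Both factors are at most $1$, and if $v\notin V\cap gVg^{-1}$ then one of them is at most $1/2L^2$.
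\end{proof}

The next proposition carries out the argument sketched above. It is related to a criterion of Tao \cite[\S4]{tao} and Petridis \cite{petridis}, by which a set $A$ of small doubling has small tripling provided that $AaA$ is small for each $a\in A$. The new point is that, for balls, a condition of this type holds automatically.

\begin{prop}\label{prop:key}
Let $n,j\in\N$, let $m=\lceil n/2\rceil+j$, and let $Y$ be an $(n,m,L)$-core. Then for every $k\in\N$ we have
\[
\mu(S^{m+kj}Y)\le2^{10k+2}L^{28k+5}\mu(Y).
\]
\end{prop}

\begin{proof}
Normalise so that $\mu(Y)=1$, define $V$ by \eqref{eq:V}, and put $h=\lceil n/2\rceil$. Let $\Delta$ be the modular function, so that $\mu(Ex)=\Delta(x)\mu(E)$. For $x\in S^m$ we have $Yx\subseteq S^{n+m}$, and hence $\Delta(x)\le L$.

Fix $g\in S^j$ and let $W=V\cap gVg^{-1}$. By Lemma \ref{lem:separated}(ii) there is a set $X\subseteq S^h$ of size at most $2L^2$ with $S^h\subseteq XW$. Therefore $Y\subseteq S^h(S^h)^{-1}\subseteq XW^2X^{-1}$, and so
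\[
1\le|X|^2L\,\mu(W^2)\le4L^5\mu(W^2).
\]
We now use Ruzsa's covering argument \cite{ruzsa}. Given $a\in\N$, let $Z\subseteq V^a$ be maximal such that the sets $zW^2$ with $z\in Z$ are disjoint. These sets lie in $V^{a+2}$, so Lemma \ref{lem:V} gives
\[
|Z|\le4L^5\mu(V^{a+2})\le2^{a+4}L^{3a+12}.
\]
By maximality $V^a\subseteq ZW^4\subseteq ZgV^4g^{-1}$, which is to say that $V^ag\subseteq ZgV^4$.

By Lemma \ref{lem:separated}(i), the ball $S^j$ is covered by at most $2L$ sets $gV$ with $g\in S^j$. Applying the previous paragraph to each of these $g$, we obtain a set $Z_a$ such that
\[
V^aS^j\subseteq Z_aV^5\qquad\text{and}\qquad|Z_a|\le2^{a+5}L^{3a+13}.
\]
Lemma \ref{lem:separated}(i) also gives $S^m\subseteq X'V$ with $|X'|\le2L$. Using the case $a=1$ once and the case $a=5$ a further $k-1$ times, we find that
\[
S^{m+kj}Y\subseteq X'Z_1Z_5^{k-1}V^5Y.
\]
By Lemma \ref{lem:V}, the right-hand side has measure at most $2L\cdot2^6L^{16}\cdot(2^{10}L^{28})^{k-1}\cdot2^5L^{16}$, which is the bound claimed.
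\end{proof}

We remove the constant factors by the standard tensor power trick. Suppose that for some fixed $n$, $N$, $C$ and $\alpha$ the implication
\[
\mu(S^N)\le K\mu(S^n)\quad\Longrightarrow\quad\mu(S^{3n})\le CK^\alpha\mu(S^n)
\]
holds for all $G$, $S$ and $K$. Applying it to the Cartesian product of $t$ copies of $S$ in $G^t$, taking $t$th roots and letting $t\to\infty$, we see that it also holds with $C=1$.

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
The ball $S^n$ is an $(n,n,K)$-core. Apply Proposition \ref{prop:key} with $j=\lfloor n/2\rfloor$ and $k=3$. Since $n\ge2$ we have $j\ge1$ and $3j\ge n$, so $\mu(S^{3n})\le\mu(S^{n+3j}S^n)\le2^{32}K^{89}\mu(S^n)$. The tensor power trick removes the factor $2^{32}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $m=\lceil n/2\rceil+j$, so that $\mu(S^{n+m})\le K\mu(S^n)$. Since $2m\ge n$, each $x\in S^n$ can be written as $uv^{-1}$ with $u,v\in S^m$. The set $uS^n=xvS^n$ then lies in $S^{n+m}\cap xS^{n+m}$, so \eqref{eq:overlap} holds with $r=n$. Proposition \ref{prop:core} therefore provides an $(n,m,2^{20}K^8)$-core $Y$.

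Apply Proposition \ref{prop:key} with $k=\lceil3n/j\rceil$. As $j\le n$, we have $k\le4n/j$ and $8(28k+5)\le1000n/j$. Since $1\in Y\subseteq S^n$, we obtain $\mu(S^{3n})\le CK^{1000n/j}\mu(S^n)$ with $C$ depending only on $n$ and $j$, and the tensor power trick removes $C$.
\end{proof}

In Theorem \ref{thm:endpoint} there is no room for the element $g$. Instead we follow the strategy of \cite[\S3]{tt}, which is to cover a ball by translates of $V$ by elements of a strictly smaller ball and then iterate. We choose these translates greedily.

\begin{lemma}\label{lem:greedy}
Let $Y$ be an $(r,m,L)$-core with $m\ge3L$. Then there is an integer $b\ge m/6L$ such that $\mu(S^{kb})\le2^{k+1}L^{3k+2}\mu(Y)$ for all $k\in\N$.
\end{lemma}

\begin{proof}
Define $V$ by \eqref{eq:V}. Let $X_0=\{1\}$, and for $1\le i\le m$ let $X_i$ be a maximal $V$-separated subset of $S^i$ containing $X_{i-1}$. Then $S^i\subseteq X_iV$, and $|X_i|\le2L$ by Lemma \ref{lem:separated}(i). Let $N=\lceil2L\rceil\le3L$ and $b=\lfloor m/N\rfloor\ge m/6L$. The $N+1$ sets $X_0\subseteq X_b\subseteq\cdots\subseteq X_{Nb}$ cannot all be distinct, so $X_a=X_{a+b}$ for some $a$. Then $S^bX_a\subseteq S^{a+b}\subseteq X_aV$, and by induction $S^{kb}\subseteq S^{kb}X_a\subseteq X_aV^k$. The bound now follows from Lemma \ref{lem:V}.
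\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Let $m=\lceil\eps n\rceil$ and $\ell=\lceil n/64K^4\rceil$, so that $\ell\le n/32K^4$ and $m\ge n/2-\ell\ge3n/8$. Let $I$ be the least integer with $(3/2)^I>K$. Since $(3/2)^4>4$ we have $4^I\le4K^4$, and hence $4^I\ell\le n/8\le m$. As $\mu(S^{n+m})\le K\mu(S^n)$, there exists $s\in\{\ell,4\ell,\ldots,4^{I-1}\ell\}$ such that
\[
\mu(S^{n+4s})\le\tfrac32\mu(S^{n+s}).
\]
Put $r=n+s$ and $m'=m-s\ge n/4$, noting that $\mu(S^{r+m'})\le K\mu(S^r)$.

We claim that \eqref{eq:overlap} holds for $r$ and $m'$. We have $2(m'+3s)\ge n-2\ell+4s\ge r$, so each $x\in S^r$ can be written as $u_1v_1(u_2v_2)^{-1}$ with $u_i\in S^{m'}$ and $v_i\in S^{3s}$. The sets $v_1^{-1}S^r$ and $v_2^{-1}S^r$ both lie in $S^{n+4s}$, so their intersection $E$ has measure at least $\frac12\mu(S^r)$. Moreover $u_iv_iE\subseteq S^{r+m'}$ for $i=1,2$, and so $u_1v_1E=xu_2v_2E$ lies in $S^{r+m'}\cap xS^{r+m'}$. This proves the claim.

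Proposition \ref{prop:core} now gives an $(r,m',L)$-core $Y$ with $L=2^{20}K^8$, and $m'\ge n/4\ge3L$. Lemma \ref{lem:greedy} applies, with $b\ge n/24L$. Taking $k=\lceil72L\rceil$ and using $\mu(Y)\le K\mu(S^n)$, we conclude that $\mu(S^{3n})\le\exp(O(L\log L))\mu(S^n)\le\exp(O(K^9))\mu(S^n)$.
\end{proof}

\section{Balls whose growth stalls and then jumps}

All our examples are permutational wreath products. Let a group $H$ act on a set $X$, and fix an integer $p\ge2$. For $F\subseteq X$, write $\Lambda_F$ for the group of finitely supported functions $X\to\Z/p\Z$ with support in $F$. In $\Lambda_X\rtimes H$ we have $\gamma\Lambda_F\gamma^{-1}=\Lambda_{\gamma F}$ for $\gamma\in H$. Given a symmetric set $T\subseteq H$ containing the identity, a \emph{$T$-path of length $r$} is a sequence $1=\gamma_0,\gamma_1,\ldots,\gamma_r$ with $\gamma_{i-1}^{-1}\gamma_i\in T$ for each $i$. For $O\subseteq X$, the set $\Lambda_OT\Lambda_O$ is symmetric and contains the identity, and for $r\ge1$ we have
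\begin{equation}\label{eq:wreath}
(\Lambda_OT\Lambda_O)^r=\bigcup\Lambda_{\gamma_0O\cup\cdots\cup\gamma_rO}\,\gamma_r,
\end{equation}
the union being over all $T$-paths of length $r$. The sets $\gamma_0O\cup\cdots\cup\gamma_rO$ are the \emph{inverted orbits} through which Bartholdi and Erschler \cite{be} study the growth of such groups.

The main step is to choose $X$ so that the inverted orbit is all of $X$ exactly when the path contains two points differing by an element of a prescribed set $D$. This allows us to turn an arbitrary symmetric subset of a sphere into the bulk of a ball in a larger group.

\begin{prop}\label{prop:magnify}
Let $\G$ be a residually finite group with a finite symmetric generating set $T\ni1$. Let $\rho,J\in\N$, let $D$ be a non-empty symmetric subset of $T^\rho\setminus T^{\rho-1}$, and for $j\ge0$ write
\[
D_j=\bigcup_{a=0}^jT^aDT^{j-a}.
\]
Then there exist a finite abelian group $M$ and a finite symmetric generating set $S\ni1$ of a semidirect product $M\rtimes\G$ such that
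\[
|D_j|\le\frac{|S^{\rho+j}|}{|M|}\le|D_j|+1\qquad(0\le j\le J).
\]
\end{prop}

\begin{proof}
Choose a homomorphism $\pi$ from $\G$ onto a finite group that is injective on $T^{\rho+J}$. Let $X$ be the family of all sets $I\subseteq\pi(\G)$ with $I^{-1}I\cap\pi(D)=\varnothing$. This family is closed under taking subsets, and $\G$ acts on it by left translation through $\pi$. Let $O=\{I\in X:1\notin I\}$. Form the groups $\Lambda_F$ with modulus $q=|T|^{\rho+J}$, and take $M=\Lambda_X$ and $S=\Lambda_OT\Lambda_O$.

Let $0\le j\le J$ and $r=\rho+j$. Consider a $T$-path $\gamma_0,\ldots,\gamma_r$, and put $C=\{\pi(\gamma_0),\ldots,\pi(\gamma_r)\}$. Then
\[
\gamma_0O\cup\cdots\cup\gamma_rO=\{I\in X:C\not\subseteq I\}.
\]
Call the path \emph{complete} if $C\notin X$. For a complete path the set just displayed is all of $X$, so the path contributes the whole coset $M\gamma_r$ to \eqref{eq:wreath}. For any other path that set omits the point $C\in X$, so the path contributes at most $|M|/q$ elements. There are at most $q$ paths, so the paths that are not complete contribute at most $|M|$ elements in total.

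It remains to see that the endpoints of complete paths are exactly the elements of $D_j$. By the choice of $\pi$ and the symmetry of $D$, a path is complete if and only if $\gamma_a^{-1}\gamma_{a'}\in D$ for some $a<a'$. In that case $a'-a\ge\rho$, and so $\gamma_r\in T^aDT^{r-a'}\subseteq D_j$. Conversely, since $D\subseteq T^\rho$, every element of $T^aDT^{j-a}$ is the endpoint of a path of length $r$ with $\gamma_a^{-1}\gamma_{a+\rho}\in D$.

Finally, $S$ generates $M\rtimes\G$ because it contains $T$ and $S^\rho$ contains a coset of $M$.
\end{proof}

For Theorem \ref{thm:counter} we apply this to lamplighter groups. In the finite case the lamps lie on a cycle of length $2d$, and $D$ consists of the elements obtained by walking once round the cycle while leaving the lamp opposite the starting point switched off. A walk of fewer than $d$ steps, made before or afterwards, cannot reach that lamp.

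\begin{lemma}\label{lem:lamplighter}
Let $c\in\{2,4\}$ and $d\in\N$. For each integer $p\ge2$ there exist $\G$, $T$ and $D$ as in Proposition \ref{prop:magnify}, with $\rho=cd$, such that $|D_{d+1}|\ge p|D|$, and such that as $p\to\infty$ we have $|D|\to\infty$ and
\[
|D_j|/|D|\to2j^2+2j+1\qquad(0\le j<d).
\]
The group $\G$ is finite and metabelian if $c=2$, and is $(\Z/p\Z)\wr\Z$ if $c=4$.
\end{lemma}

\begin{proof}
If $c=2$, let $X=\Z/2d\Z$, let $t$ have order $4d$, and let $P=\Lambda_{X\setminus\{d\}}$. If $c=4$, let $X=\Z$, let $t$ have infinite order, and let $P=\Lambda_{[-d,d]}$. In both cases $t$ acts on $X$ by $x\mapsto x+1$, and we take
\[
\G=\Lambda_X\rtimes\langle t\rangle,\qquad T=\Lambda_{\{0\}}\{1,t,t^{-1}\}\Lambda_{\{0\}}.
\]
The group $(\Z/p\Z)\wr\Z$ is residually finite, as one sees from its quotients $(\Z/p\Z)\wr(\Z/k\Z)$. For $b<d$, \eqref{eq:wreath} shows that $PT^b=\bigcup_{|v|\le b}Pt^v$. Taking inverses gives the corresponding formula for $T^aP$ with $a<d$, and so for $j<d$ we have
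\begin{equation}\label{eq:diamond}
\bigcup_{a=0}^jT^aPT^{j-a}=\bigcup_{|u|+|v|\le j}t^uPt^v.
\end{equation}
There are $2j^2+2j+1$ pairs $(u,v)$ in the union on the right.

Suppose $c=2$, and let $D=Pt^{2d}$. This set is symmetric, since $t^{2d}$ is central of order $2$. It lies in $T^{2d}$ by \eqref{eq:wreath}, and projecting to $\langle t\rangle$ shows that it is disjoint from $T^{2d-1}$. For $j<d$, the set $D_j$ is a translate of \eqref{eq:diamond}. Now $t^uPt^v=\Lambda_{X\setminus\{d+u\}}t^{u+v}$, and $|u|<d$ and $|u+v|<d$, so two sets corresponding to distinct pairs $(u,v)$ share at most $|P|/p$ elements. This gives the limit. Moreover $D_{d+1}\supseteq DT^d\supseteq\Lambda_Xt^{3d}$, which has size $p|D|$.

Suppose $c=4$, and let $D$ be the set of functions in $P$ that are non-zero at both $d$ and $-d$. This set is symmetric. The shortest closed walk in $\Z$ from $0$ that visits both $d$ and $-d$ has length $4d$, so $D\subseteq T^{4d}\setminus T^{4d-1}$ by \eqref{eq:wreath}. For $j<d$, the set $D_j$ is contained in \eqref{eq:diamond} and contains the sets $t^uDt^v$ with $|u|+|v|\le j$, which are disjoint. Since $|D|=(1-1/p)^2|P|$, this gives the limit. Moreover $D_{d+1}\supseteq D\Lambda_{\{d+1\}}t^{d+1}$, which has size $p|D|$.
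\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $c=2$ for the first assertion and $c=4$ for the second, so that $c\eps<1$ and $K>\bigl(\frac{1+\eps}{1-c\eps}\bigr)^2$. Let $N=\lceil(1+\eps)n\rceil$ and $d=\lfloor N/(c+1)\rfloor+1$, and put
\[
j_1=n-cd=\frac{1-c\eps}{c+1}\,n+O(1),\qquad j_2=N-cd=\frac{1+\eps}{c+1}\,n+O(1).
\]
If $n$ is large enough in terms of $K$ and $\eps$ then $0\le j_1\le j_2<d$ and $(c+1)d+1\le2n$, and
\[
\frac{2j_2^2+2j_2+1}{2j_1^2+2j_1+1}<K.
\]
Fix such an $n$, and apply Proposition \ref{prop:magnify} with $J=d+1$ to the data from Lemma \ref{lem:lamplighter}. As $p\to\infty$, the ratio $|S^N|/|S^n|$ tends to the fraction just displayed, whereas
\[
\frac{|S^{2n}|}{|S^n|}\ge\frac{|D_{d+1}|}{|D_{j_1}|+1}\to\infty.
\]
It therefore suffices to take $p$ large. The group $M\rtimes\G$ is solvable. It is finite if $c=2$, and if $c=4$ it has exponential growth because its quotient $(\Z/p\Z)\wr\Z$ does.
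\end{proof}

For Proposition \ref{prop:sharp} we instead place the unlit lamps on a second cycle, attached to the first at a point furthest from the start.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $d=\lceil n/2\rceil$, $U=\{0,\ldots,n\}$ and $X=\{0,\ldots,2n\}$. Consider the cyclic permutations $t=(0,1,\ldots,n)$ and $u=(d,n+1,n+2,\ldots,2n)$ of $X$, and let
\[
\G=\Lambda_X\rtimes\langle t,u\rangle,\qquad T_0=\{1,t^{\pm1},u^{\pm1}\},\qquad T=\Lambda_{\{0\}}T_0\Lambda_{\{0\}}.
\]
The set $T$ generates $\G$ because $\langle t,u\rangle$ is transitive. Let $P=\Lambda_U$, which is normalised by $t$. Let $D^+$ be the set of elements $ft^n$ such that $f$ has support exactly $U$, and let $D=D^+\cup(D^+)^{-1}$. By \eqref{eq:wreath} we have $D\subseteq T^n$. Also $D\cap T^{n-1}=\varnothing$, since the function appearing in an element of $T^{n-1}$ has support of size at most $n$. Note that $D\subseteq Pt^n\cup Pt^{-n}$ and $2^{-n-1}|P|\le|D^+|\le|D|\le2|D^+|$.

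The only point of $U$ moved by $u$ is $d$, and it takes $d$ steps to move $0$ to $d$ in either direction round the cycle $t$. Hence $T_0^i\cdot0\subseteq U$ for $i\le d$. Writing $x_+=\max\{x,0\}$, we deduce from \eqref{eq:wreath} that $PT^b$ is a union of at most $5^bp^{(b-d)_+}$ right cosets of $P$. Taking inverses, $T^aP$ is a union of at most $5^ap^{(a-d)_+}$ left cosets of $P$. If $a+b=d+j$ with $0\le j\le n$ then $(a-d)_++(b-d)_+\le j$, so $|T^aPt^{\pm n}T^b|\le5^{2n}p^j|P|$. It follows that
\[
|D_{d+j}|\ll_np^j|D|\qquad(0\le j\le n).
\]

On the other hand, $(ut)^k\cdot0=n+1+k-d$ for $d\le k\le n$. Thus $T^{2n}\supseteq\Lambda_F(ut)^n$, where $F\subseteq X\setminus U$ has size $n+1-d\ge n/2$. Since $t$ fixes $F$ pointwise,
\[
|D_{2n}|\ge|D^+\Lambda_F|=p^{|F|}|D^+|\ge\tfrac12p^{n/2}|D|.
\]
Proposition \ref{prop:magnify} with $\rho=n$ and $J=2n$ now gives a finite group with the required properties.
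\end{proof}

\begin{thebibliography}{99}

\bibitem{be} L. Bartholdi and A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{blachar} G. Blachar, \emph{Small entropy doubling for random walks and polynomial growth}, preprint (2026), arXiv:2604.08490.

\bibitem{bt} E. Breuillard and M. C. H. Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016), 1008--1055.

\bibitem{gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{petridis} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{An analog of Freiman's theorem in groups}, Ast\'erisque \textbf{258} (1999), 323--326.

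\bibitem{tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\bibitem{tv} T. Tao and V. H. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{ttTrof} R. Tessera and M. C. H. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica \textbf{41} (2021), 263--298.

\bibitem{tt} R. Tessera and M. C. H. Tointon, \emph{Small doubling implies small tripling for balls of large radius}, Discrete Analysis 2025:9, 9 pp.

\end{thebibliography}

\end{document}
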